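\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\OR}{\ensuremath{\mathsf{OR}}}
\newcommand{\MAX}{\ensuremath{\mathsf{MAX}}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf 0}}
\newcommand{\one}{{\bf 1}}

\title{Noisy Computing of \OR{} and \MAX: \\ Exact and Second-Order Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
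\maketitle

\begin{abstract}
We study the expected number of queries needed to compute the \OR{} of $n$ bits or the \MAX{} of $n$ numbers with error probability at most $\delta$, when each response is flipped with a known probability $p$. For fixed $p$ and vanishing $\delta$, both are known to be $(1\pm o(1))\,n\log(1/\delta)/D$, where $D=D_{\mathsf{KL}}(p\|1-p)$. For \OR, we give an exact formula, valid for every $p$, every $\delta<1/2$ and every $n\ge 13(1-\delta)/(1-2\delta)$. For \MAX, we show that for fixed $p$ and uniformly in $\delta$ the complexity is
\[
\frac{(n-1)\phi(\delta)}{1-2p}+\min\{1,\phi(\delta)\}\,\frac{\log^2 n}{2D}+O(\log n\log\log n),
\]
where $\phi$ is the piecewise linear function with $\phi\big((\frac{p}{1-p})^k\big)=k$ for integers $k\ge0$. The leading terms of both results hold uniformly in $p$. This settles the regime $\log(1/\delta)=\Theta(\log(1/p))$, which Zhu, Wang, Ghaddar, Jiao and Wang left open.
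\end{abstract}

\section{Introduction}
In the noisy query model of \citet{feige}, an agent learns about an unknown input through binary questions, and each answer is wrong independently with probability $p\in(0,1/2)$. The agent chooses its questions adaptively, decides when to stop, and must be correct with probability at least $1-\delta$ on every input. Two basic tasks in this model are computing the \OR{} of $n$ bits from noisy readings and finding the \MAX{} of $n$ numbers from noisy comparisons.

\citet{ormax} proved that, for fixed $p$ and $\delta=o(1)$, both tasks take
\begin{equation}\label{eq:old}
(1\pm o(1))\frac{n\log(1/\delta)}{D_{\mathsf{KL}}(p\|1-p)}
\end{equation}
queries in expectation. Their upper and lower bounds differ by $\Omega(n)$. They do not identify the leading constant when $\delta$ is fixed, or when $p\to0$ with $\log(1/\delta)=\Theta(\log(1/p))$, and the latter case is posed there as an open problem. We close the gap completely for \OR, and up to $O(\log n\log\log n)$ queries for \MAX.

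\subsection{Main Contribution}
Our results are an exact formula for the query complexity of \OR{} and a two-term expansion for \MAX. For example, when $p=\delta=1/3$, the optimal expected numbers of queries are
\[
2n-\frac32+2^{-n}\quad\text{for \OR{} } (n\ge26),\qquad\qquad 5n+\frac{3\log^2n}{2\log 2}+O(\log n\log\log n)\quad\text{for \MAX}.
\]

Both lower bounds use the fact that every likelihood ratio in this model is an integer power of $(1-p)/p$. For \OR, this fact and convexity give a bound that a single random walk with two randomized barriers attains. The main work is to show that no input makes this walk slower than the all-zero input.

For \MAX, the $\log^2n$ term is the cost of finding good elements to compare against. We show that in any nearly optimal algorithm the comparisons form a matching, apart from those that involve a small set of elements. This set must contain elements from every scale of ranks, and an element of rank about $ne^{-t}$ in it wastes about $t/D_{\mathsf{KL}}(p\|1-p)$ queries. Integrating over $0\le t\le\log n$ gives the second term. A sequential tournament with a short final round attains it.

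\subsection{Related Work}
\citet{feige} established the order $\Theta(n\log(1/\delta))$ for both functions, and \citet{optimal} determined the dependence on $p$ up to constant factors. The bound \eqref{eq:old} for \OR{} has since been extended to threshold functions \citep{threshold,glx25}, again to first order, for fixed $p$ and vanishing $\delta$. \citet{glx26} prove lower bounds for general Boolean functions up to constant factors. Closely related testing problems appear in active anomaly detection \citep{cohen,kartik}. To our knowledge, \eqref{eq:old} is the sharpest previous result for either function.

We use several existing ideas. Our lower bounds start from the perturbations used by \citet{ormax}: set one bit to $1$, or move one element to the top. Comparing most elements with a high-ranked pivot is also their idea. Our subroutines are sequential probability ratio tests \citep{wald}, which were used in this model by \citet{guxu} and, with unequal thresholds, by \citet{glx25}. The law of the barriers for \OR{} is Hall's solution of the Skorokhod embedding problem (see \citealp{obloj}). Saving queries by giving up with a suitable probability is a device from noisy search \citep{benor,guxu}. Finally, inequality \eqref{eq:dp} below has the form of approximate differential privacy \citep{dwork}.

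\subsection{Paper Organization and Notation}
Section~\ref{sec:problem} defines the problems and states the results. Sections~\ref{sec:or} and~\ref{sec:max} treat \OR{} and \MAX, and Section~\ref{sec:varying} lets $p$ vary with $n$. Standard facts and two longer calculations are in the appendices.

Notation: Logarithms are natural unless a base is shown, $[n]=\{1,\dots,n\}$, $t_+=\max\{t,0\}$, and $\E[Y;F]=\E[Y\one_F]$. Constants in $O(\cdot)$ are absolute unless $p$ is said to be fixed. We write
\[
\lambda=\frac{1-p}{p},\qquad \rho=\frac1\lambda,\qquad \beta=\frac1{\lambda-1},\qquad D=D_{\mathsf{KL}}(p\|1-p)=(1-2p)\log\lambda .
\]
Thus $1+\beta=1/(1-\rho)$ and $\beta\le 1/\log\lambda\le1+\beta$. Let $g:\mathbb R\to(0,\infty)$ satisfy $g(j)=\lambda^j$ at the integers and be linear in between. It is convex and increasing. For $u\in(0,1]$, define $\phi(u)$ by $g(-\phi(u))=u$. Explicitly,
\begin{equation}\label{eq:phi}
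\phi(u)=\max_{j\in\mathbb Z}\big\{j+(1+\beta)(1-\lambda^ju)\big\},
\end{equation}
where the maximum is attained at $j=\lfloor\log_\lambda(1/u)\rfloor$. In particular, $\log_\lambda(1/u)\le\phi(u)\le\lceil\log_\lambda(1/u)\rceil$. A \emph{rounding} of $t\in\mathbb R$ is a random variable $T\in\{\lfloor t\rfloor,\lceil t\rceil\}$ with mean $t$. It satisfies $\E\lambda^T=g(t)$ and $\E\rho^T=g(-t)$.

\section{Problem Formulation and Main Results}\label{sec:problem}
\subsection{Noisy \OR{} Problem}
The input is $\bx\in\{0,1\}^n$. A query names an index $j$, and its response is $x_j$, flipped with probability $p$ independently of everything else. An algorithm may be adaptive and randomized. It stops after a random number $M$ of queries and outputs an estimate $\hat\mu$. Let $Q_{\OR}$ be the infimum of $\max_{\bx}\E_{\bx}[M]$ over algorithms with $\P_{\bx}(\hat\mu\ne\OR(\bx))\le\delta$ for all $\bx$.

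\subsection{Noisy \MAX{} Problem}
The input consists of $n$ distinct real numbers. A query names two different indices, and the response tells which element is larger, again flipped with probability $p$. The output $\hat\mu$ should be the index of the largest element. We define $Q_{\MAX}$ in the same way as $Q_{\OR}$.

\subsection{Main Results}
Throughout, $p,\delta\in(0,1/2)$ are arbitrary. For \OR, define $w,\kappa,A,B$ by
\begin{equation}\label{eq:AB}
w=\frac{\delta}{1-\delta},\qquad \kappa=\phi(w),\qquad A=n\kappa,\qquad (1-\delta)\,g(-A)+\delta\,g(B)=1 .
\end{equation}
Since $1<g(B)\le1/\delta$, we have $0<B\le\log_\lambda(1/\delta)$.

\begin{theorem}[Lower bound for \OR]\label{thm:orl}
For every $n\ge1$,
\begin{equation}\label{eq:or}
Q_{\OR}\ge\frac{(1-\delta)A-\delta B}{1-2p}.
\end{equation}
\end{theorem}

\begin{theorem}[Upper bound for \OR]\label{thm:oru}
Suppose that (i) $n\ge13(1-\delta)/(1-2\delta)$, or (ii) $n\ge2$ and $\delta\le p/200$. Then equality holds in \eqref{eq:or}, and Algorithm~\ref{alg:or} attains it.
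\end{theorem}

Condition (i) covers all $p$, all $\delta\le1/3$ and all $n\ge26$. We have not optimized the constants $13$ and $200$, but some condition is needed: Appendix~\ref{app:counter} shows that no algorithm attains \eqref{eq:or} when $n=2$ and $\delta=p$ is close to $1/2$.

For \MAX, let $L=\log n$, $\tau=\min\{1,\phi(\delta)\}\in[1/2,1]$ and $\Lambda=1/(p(1-2p))\ge8$.

\begin{theorem}[Lower bound for \MAX]\label{thm:maxl}
There is an absolute constant $C$ such that, for every $n\ge3$,
\[
Q_{\MAX}\ge\frac{(n-1)\phi(\delta)}{1-2p}+\frac{\big(\frac\tau2L^2-CL\log(\Lambda L)\big)_+-L-\log\lambda-1}{D}.
\]
\end{theorem}

\begin{theorem}[Upper bound for \MAX]\label{thm:maxu}
There is an absolute constant $C$ such that, for every $n\ge3$,
\[
Q_{\MAX}\le\frac{(n-1)\phi(\delta)}{1-2p}+\frac{\frac\tau2L^2+CL\log(2\lambda L)}{D}.
\]
\end{theorem}

For fixed $p$, the last two bounds differ by $O(\log n\log\log n)$, however small $\delta$ is. More generally, they identify the second-order term $\tau\log^2n/(2D)$ whenever $p(1-2p)=n^{-o(1)}$.

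\section{Noisy \OR{} Problem}\label{sec:or}
The \emph{score} $S_j$ of bit $j$ is the number of responses $0$ minus the number of responses $1$ to queries of that bit. Let $S=\sum_jS_j$. The likelihood ratio of an input $\bx$ against the all-zero input $\bz$ is $\prod_{j:x_j=1}\rho^{S_j}$. By Wald's identity (Lemma~\ref{lem:wald}), $\E_{\bz}[S]=(1-2p)\E_{\bz}[M]$.

\subsection{Lower Bound}
\begin{proof}[Proof of Theorem~\ref{thm:orl}]
Take an algorithm with error at most $\delta$ and finite expected cost. By changing an output $0$ to $1$ with a suitable probability, we may assume that $\P_{\bz}(\hat\mu=1)=\delta$. This does not affect the queries or increase the error on other inputs. Put $a=\E_{\bz}[S\mid\hat\mu=0]$ and $b=-\E_{\bz}[S\mid\hat\mu=1]$, so that
\[
(1-2p)\E_{\bz}[M]=(1-\delta)a-\delta b .
\]
Scores are integers, so $\rho^{S_j}=g(-S_j)$. Averaging the error over the $n$ inputs with a single one and applying Jensen's inequality gives
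\begin{equation}\label{eq:j1}
\delta\ge\frac{1-\delta}{n}\sum_j\E_{\bz}[\rho^{S_j}\mid\hat\mu=0]\ge(1-\delta)\,g(-a/n).
\end{equation}
Hence $a\ge A$. Since $\rho^S$ is the likelihood ratio of the all-one input,
\begin{equation}\label{eq:j2}
1\ge\E_{\bz}[\rho^S]\ge(1-\delta)\,g(-a)+\delta\,g(b).
\end{equation}
Let $s>0$ be a subgradient of $g$ at $B$. By \eqref{eq:AB}, \eqref{eq:j2} and $-a\le-A<B$,
\begin{equation}\label{eq:j3}
\delta s(b-B)\le\delta\big(g(b)-g(B)\big)\le(1-\delta)\big(g(-A)-g(-a)\big)\le(1-\delta)s(a-A).
\end{equation}
Therefore $(1-\delta)a-\delta b\ge(1-\delta)A-\delta B$.
\end{proof}

\subsection{Upper Bound}
Let $N_0$ and $K_0$ be independent roundings of $A$ and $B$. Define a probability distribution on pairs of nonnegative integers by
\[
\pi(a,b)=\P(N_0=a)\,\P(K_0=b)\,\frac{\lambda^b-\rho^a}{g(B)-g(-A)} .
\]
Note that $\pi(0,0)=0$. Algorithm~\ref{alg:or} follows the total score and moves to the next bit whenever the score reaches a new maximum. Indices are taken modulo $n$.

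\begin{algorithm}[t]
\caption{\textsc{WalkOR}}\label{alg:or}
\begin{algorithmic}[1]
\State Draw $(N,K)\sim\pi$ and, independently, a uniform $J\in[n]$. Set $S\gets0$ and $\ell\gets0$.
\While{$-K<S<N$}
\State Query $x_{J+\ell}$. Add $1$ to $S$ if the response is $0$, and subtract $1$ otherwise.
\State Set $\ell\gets\max\{\ell,S\}$.
\EndWhile
\State \Return $0$ if $S=N$, and $1$ otherwise.
\end{algorithmic}
\end{algorithm}

\emph{Stage} $\ell$ is the period in which the running maximum equals $\ell$. Given $N$ and $K$, Lemma~\ref{lem:walk} shows that the walk reaches level $\ell\le N$ with probability $R_\ell w_\ell$, where
\[
R_\ell=\frac{1-\rho^K}{1-\rho^{K+\ell}},\qquad w_\ell=\E_J\big[\rho^{x_J+\dots+x_{J+\ell-1}}\big].
\]
Let $\tilde K\ge1$ be independent of $N_0$, with $\P(\tilde K=b)=\P(K_0=b)(\lambda^b-1)/(g(B)-1)$. From \eqref{eq:AB} we get
\begin{equation}\label{eq:hall}
\pi(a,b)\,\frac{1-\rho^b}{1-\rho^{a+b}}=(1-\delta)\,\P(N_0=a)\,\P(\tilde K=b),\qquad
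\sum_a\pi(a,b)\Big(1-\frac{1-\rho^b}{1-\rho^{a+b}}\Big)=\delta\,\P(K_0=b).
\end{equation}

\subsubsection{Error Analysis}
\begin{lemma}\label{lem:orerr}
\textsc{WalkOR} errs with probability at most $\delta$, and $\E_{\bz}[M]$ equals the right side of \eqref{eq:or}.
\end{lemma}
\begin{proof}
By \eqref{eq:hall}, on input $\bz$ the output is $1$ with probability $\delta$, and $\E_{\bz}[S]=(1-\delta)A-\delta B$. On input $\bx\neq\bz$, the output is $0$ with probability $(1-\delta)\E[w_{N_0}]$, which is largest when $\bx$ has a single one. In that case $x_J+\dots+x_{J+\ell-1}$ is a rounding of $\ell/n$, so $w_\ell=g(-\ell/n)$. The function $t\mapsto g(-t/n)$ is linear between consecutive integers. Hence $\E[w_{N_0}]=g(-A/n)=w$, and the error is $(1-\delta)w=\delta$.
\end{proof}

\subsubsection{Query Analysis}
The next lemma completes the proof of Theorem~\ref{thm:oru}.

\begin{lemma}\label{lem:orq}
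Under condition (i) or (ii), \textsc{WalkOR} satisfies $\E_{\bx}[M]\le\E_{\bz}[M]$ for every $\bx$.
\end{lemma}
\begin{proof}
Let $\bx\ne\bz$ and $q_\ell=w_\ell-w_{\ell+1}$. For integers $h\ge1$, put
\[
\theta(h)=\frac{1}{1-\rho}\Big(\frac{h}{1-\rho^h}-\frac{\rho(h+1)}{1-\rho^{h+1}}\Big).
\]
Lemma~\ref{lem:theta} shows that $\theta$ is nondecreasing and that $\theta(h)\ge(h+1)/2$.

First condition on $N$ and on $K\ge1$; no query is made if $K=0$. Let $S'$ be the total score of the bits equal to one. Wald's identity gives $(1-2p)\E_{\bx}[M]=\E_{\bx}[S]-2\E_{\bx}[S']$, and $\E_{\bx}[S]=w_NR_N(N+K)-K$. With probability $R_\ell q_\ell/(1-\rho)$, stage $\ell<N$ is reached and queries a one. Put $h=K+\ell$. Such a stage raises the score by $1$ with probability $\rho R_{\ell+1}/R_\ell$, and lowers it by $h$ otherwise. Therefore
\[
-\E_{\bx}[S']=\sum_{\ell<N}\frac{q_\ell}{1-\rho}\big(hR_\ell-\rho(h+1)R_{\ell+1}\big)=(1-\rho^K)\sum_{\ell<N}q_\ell\,\theta(K+\ell).
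\]
Since $1-\rho^K\le R_N$ and $1-w_N=\sum_{\ell<N}q_\ell$,
\[
(1-2p)\big(\E_{\bx}[M]-\E_{\bz}[M]\big)\le R_N\sum_{\ell<N}q_\ell\big(2\theta(K+\ell)-N-K\big).
\]
Now average over $(N,K)$ using \eqref{eq:hall}. It suffices to show that $\sum_{\ell\ge0}q_\ell c_\ell\le0$, where
\[
c_\ell=\E\big[2\theta(\tilde K+\ell)-N_0-\tilde K;\ \ell<N_0\big].
\]

The sequence $c_\ell$ is nondecreasing for $\ell<\lfloor A\rfloor$. It is nonnegative for $\ell\ge\lfloor A\rfloor$, because then $\ell<N_0$ forces $N_0=\ell+1$. So there is an $\ell_0$ with $c_\ell\le0$ for $\ell<\ell_0$ and $c_\ell\ge0$ for $\ell\ge\ell_0$. Moreover,
\[
q_\ell=\frac{1-\rho}{n}\sum_{j:x_j=1}\rho^{x_{j-1}+\dots+x_{j-\ell}}=q^*_\ell\,r_\ell,\qquad q^*_\ell=\frac{1-\rho}{n}\rho^{\lfloor\ell/n\rfloor},\qquad r_\ell=\sum_{j:x_j=1}\ \prod_{i\le\ell,\ n\nmid i}\rho^{x_{j-i}} .
\]
Here $q_\ell^*$ is the value of $q_\ell$ for an input with a single one, and $r_\ell$ is positive and nonincreasing. Hence $\sum q_\ell c_\ell\le r_{\ell_0}\sum q^*_\ell c_\ell$. The last sum is nonpositive by Lemma~\ref{lem:single}.
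\end{proof}

\section{Noisy \MAX{} Problem}\label{sec:max}
\subsection{Lower Bound}
Fix an algorithm with error at most $\delta$ and finite expected cost. Let the inputs $X_1,\dots,X_n$ be independent exponential variables of mean one. The \emph{transcript} consists of the algorithm's randomness, queries, responses and output.

Let $S_i(x)$ be the number of reported losses minus reported wins of element $i$ in comparisons with other elements of value greater than $x$, and let $S_i=S_i(X_i)$. When $i$ is understood, $\P^x$ denotes the law of the transcript given the other values ${\bf X}_{-i}$ and $X_i=x$. The value $x=\infty$ makes $i$ the maximum. Then $d\P^x/d\P^\infty=\lambda^{S_i(x)}$. Thus, for a nonnegative function $F$ of the transcript and ${\bf X}_{-i}$,
\begin{equation}\label{eq:com}
\E[F\rho^{S_i}\mid{\bf X}]=\E^\infty[F],\qquad\text{which does not depend on }X_i .
\end{equation}

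Let $k=\lfloor\log_\lambda(1/\delta)\rfloor$ and $d_i=S_i-k$. For integers $d$, define $\psi(d)=d-(1+\beta)(1-\rho^d)$. Then $\psi(0)=\psi(1)=0$, while $\psi(d)=\sum_{j=1}^{d-1}(1-\rho^j)$ for $d\ge2$ and $\psi(d)=\sum_{j=1}^{-d}(\lambda^j-1)$ for $d\le-1$. Consequently $\psi\ge0$, and
\begin{equation}\label{eq:psi}
\rho-\psi(d)\le\rho^d\le1+\psi(d),\qquad (1+\beta)\psi(d)\ge\max\{1,\rho^d\}\ \text{ for }d\notin\{0,1\}.
\end{equation}
We call $W=\E\sum_{i\ne\hat\mu}\psi(d_i)$ the \emph{waste} of the algorithm.

\begin{lemma}\label{lem:waste}
We have $(1-2p)\E[M]\ge(n-1)\phi(\delta)+W-(1+\beta)-\log_\lambda n$.
\end{lemma}
\begin{proof}
Each comparison contributes to $\sum_iS_i$ once, through its smaller element, with sign $+$ exactly when the response is correct. So $(1-2p)\E[M]=\E\sum_iS_i$. By \eqref{eq:com}, $\E[\rho^{S_i};\hat\mu\ne i]\le\delta$ and $\E[\rho^{S_i}]=1$. Summing the identity $S_i=k+(1+\beta)(1-\lambda^k\rho^{S_i})+\psi(d_i)$ over $i\neq\hat\mu$ gives
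\[
\E\sum_{i\ne\hat\mu}S_i\ge(n-1)(k+1+\beta)-(1+\beta)\lambda^kn\delta+W\ge(n-1)\phi(\delta)-(1+\beta)+W .
\]
Finally, $\E[\rho^{S_{\hat\mu}}]\le n$, so $\E[S_{\hat\mu}]\ge-\log_\lambda n$ by Jensen's inequality.
\end{proof}

It remains to bound $W$ from below. We first show that if the waste is small, then most elements have little influence on the transcript. For a given $i$, let $\varepsilon(x,x')=\P^x(S_i(x)-S_i(x')\ge2)$. For every event $F$ determined by the transcript and ${\bf X}_{-i}$,
\begin{equation}\label{eq:dp}
\P^x(F)\le\lambda\P^{x'}(F)+\varepsilon(x,x').
\end{equation}
Let $\varepsilon_i=\E[\varepsilon(X_i,X_i')]$, where $X_i'$ is an independent copy of $X_i$.

\begin{lemma}\label{lem:eps}
We have $\sum_i\varepsilon_i\le1+\Lambda^2W$.
\end{lemma}
\begin{proof}
Put $d=S_i(x)-k$ and $d'=S_i(x')-k$. If $d-d'\ge2$, then either $d\ge2$, or $d\le1$ and $d'\le-1$. In the second case $d\P^x/d\P^{x'}\le\lambda\rho^{d'}$. By \eqref{eq:psi},
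\[
\varepsilon(x,x')\le\P^x(\hat\mu=i)+(1+\beta)\E^x[\psi(d);\hat\mu\ne i,\,d\ge2]+\lambda(1+\beta)\E^{x'}[\psi(d');\hat\mu\ne i,\,d'\le-1].
\]
Average, sum over $i$, and use $\lambda(1+\beta)\le\Lambda^2$.
\end{proof}

We now \emph{mark} elements as the algorithm runs. After each comparison, consider the multigraph of all comparisons made so far between currently unmarked elements. If it has a vertex of degree at least two, mark the whole connected component of that vertex. This keeps the multigraph a matching, so each such \emph{batch} has at most four elements. At termination, if $\hat\mu$ is unmarked, mark its component as a last batch. The final marked set $\ca$ contains $\hat\mu$ and is determined by the transcript.

\begin{lemma}[Few elements are marked]\label{lem:few}
We have $\E|\ca|\le\Lambda^{O(1)}(1+W)$.
\end{lemma}
\begin{proof}
Let $\eta=\rho/16$. Call a value \emph{low} or \emph{high} if it lies in the lower or upper $\eta$-tail of the exponential law, and \emph{central} otherwise. Let $\ch_i$ be the event that $i$ takes part in at least two comparisons with opponents of central value.

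Fix ${\bf X}_{-i}$, a low $x$ and a high $x'$. The running value of $\Delta=S_i(x)-S_i(x')$ takes a step of $\pm1$ whenever $i$ meets an element with value between $x$ and $x'$. The step is $+1$ with probability $1-p$ under $\P^x$, and with probability $p$ under $\P^{x'}$. Let $F_\pm$ be the event that the first step is $\pm1$ and a second step is taken. Then $\ch_i\subseteq F_+\cup F_-$, and $\P^x(F_-)=\rho\,\P^{x'}(F_-)$. Given $F_+$, with $\P^x$-probability at least $(1-p)(1-\rho)=1-2p$ the walk moves to $2$ and never returns to $1$. So $(1-2p)\P^x(F_+)\le\varepsilon(x,x')$, and symmetrically $(1-2p)\P^{x'}(F_-)\le\varepsilon(x',x)$. Hence
\[
(1-2p)\P^x(\ch_i)\le\varepsilon(x,x')+\varepsilon(x',x).
\]
Integrating over low $x$ and high $x'$ gives $(1-2p)\eta\,\P(\ch_i,\,X_i\text{ low})\le\varepsilon_i$. Integrating \eqref{eq:dp} over all $x$ and low $x'$ gives $\eta\,\P(\ch_i)\le\lambda\P(\ch_i,\,X_i\text{ low})+\varepsilon_i$. Thus $\P(\ch_i)\le\Lambda^{O(1)}\varepsilon_i$.

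Integrating \eqref{eq:dp} over noncentral $x$ and all $x'$ gives
\[
\P(i\in\ca,\ X_i\text{ not central})\le2\eta\lambda\,\P(i\in\ca)+\varepsilon_i .
\]
Apart from the batch made at termination, which has at most two elements, each batch contains a noncentral element or an element $i$ for which $\ch_i$ holds. Therefore
\[
\E|\ca|\le2+4\sum_i\P(\ch_i)+8\eta\lambda\,\E|\ca|+4\sum_i\varepsilon_i .
\]
Since $8\eta\lambda=1/2$, the claim follows from Lemma~\ref{lem:eps}.
\end{proof}

Let $\bar X=\max_{i\in\ca}X_i$. The next lemma says that the marked set cannot skip scales on its way up to $\bar X$.

\begin{lemma}\label{lem:over}
For every bounded measurable $f\ge0$, we have $\E\sum_{i\in\ca}f(X_i)\ge\E\int_0^{\bar X}f(t)\,dt$.
\end{lemma}
\begin{proof}
Consider the moment at which a batch $\cb$ is marked. Let $z$ and $z'$ be the largest marked values before and after, with $z=0$ for the first batch. Condition on the transcript so far, on all values outside $\cb$, and on $\min\{X_i,z\}$ for $i\in\cb$. Let $\cb^+=\{i\in\cb:X_i>z\}$.

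Members of $\cb$ have been compared only with each other and with marked elements. So the likelihood of the transcript depends on the values in $\cb^+$ only through their relative order. The order statistics of an i.i.d.\ sample are independent of its ranks. Hence the unordered collection $\{X_i-z:i\in\cb^+\}$ is still that of independent exponential variables of mean one. Such a variable $E$ satisfies $\E f(z+E)=\E\int_z^{z+E}f$. Thus, conditionally,
\[
\E\sum_{i\in\cb}f(X_i)\ge\E\sum_{i\in\cb^+}\int_z^{X_i}f\ge\E\int_z^{z'}f .
\]
Summing over the batches proves the lemma.
\end{proof}

\begin{lemma}[High marked elements are costly]\label{lem:cost}
Let $0\le x_0\le L$ and $f(x)=(\min\{x,L\}-x_0)_+$. Then
\[
\E\sum_{i\in\ca}f(X_i)\le W\log\lambda+L+\lambda(L+1)e^{-x_0}\big(\E|\ca|+W\big).
\]
\end{lemma}
\begin{proof}
We have $\psi(d)\ge d-1-\beta$ and $\lambda^\beta\le e$. Applying $y\le e^{y-1}$ with $y=f(X_i)-(d_i-1-\beta)\log\lambda$ gives
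\[
f(X_i)-\psi(d_i)\log\lambda\le\lambda\rho^{d_i}e^{f(X_i)}\one_{\{X_i>x_0\}},
\]
where the case $X_i\le x_0$ is trivial. Also $\E[e^{f(X_i)};X_i>x_0]\le(L+1)e^{-x_0}$. Multiply the displayed inequality by the indicator of $i\in\ca\setminus\{\hat\mu\}$ and take expectations. By \eqref{eq:com} and \eqref{eq:psi}, the right side becomes at most
\[
\lambda(L+1)e^{-x_0}\,\E\big[1+\psi(d_i);\,i\in\ca\setminus\{\hat\mu\}\big].
\]
Sum over $i$ and add $f(X_{\hat\mu})\le L$.
\end{proof}

\begin{lemma}[Marking reaches the top]\label{lem:top}
For $0\le r\le n$, let $G_r$ be the event that none of the $r$ largest elements is marked. Then $\P(G_r)\le1-\tau+\rho^r+(1+\beta)(W+1)/n$.
\end{lemma}
\begin{proof}
Let $u_r=\P(G_r)$ and $r<n$. Let $F_i$ be the event that neither $i$ nor any of the $r$ largest other elements is marked. If $i$ is the maximum, then $G_{r+1}=F_i$. The event $F_i$ depends on ${\bf X}_{-i}$ only through its relative order, and this order is independent of whether $i$ is the maximum. Also $F_i\subseteq G_r\cap\{\hat\mu\ne i\}$. So \eqref{eq:com} gives
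\[
u_{r+1}=\frac1n\sum_i\E[\rho^{S_i};F_i]\le\frac1n\E\Big[\sum_{i\ne\hat\mu}\rho^{S_i};\,G_r\Big].
\]
If $\delta\le\rho$, then $k\ge1$ and $\rho^{S_i}\le\rho(1+\psi(d_i))$, so $u_{r+1}\le\rho u_r+W/n$. If $\delta>\rho$, then $k=0$ and $\rho^{S_i}\ge\rho-\psi(d_i)$. We apply this on the complement of $G_r$ and use $\E\sum_{i\ne\hat\mu}\rho^{S_i}\le n\delta$ to get $u_{r+1}\le\delta-\frac{n-1}{n}\rho(1-u_r)+W/n$. In both cases,
\[
u_{r+1}\le\rho u_r+(\delta-\rho)_++(W+1)/n .
\]
Iterate from $u_0=1$, and note that $(1+\beta)(\delta-\rho)_+=1-\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxl}]
Let $x_0=C_0\log(\Lambda L)$ for a large absolute constant $C_0$. By Lemma~\ref{lem:waste}, together with $W\ge0$ and $(1+\beta)\log\lambda\le\log\lambda+1$, it suffices to show that
\begin{equation}\label{eq:goal}
W\log\lambda\ge\tfrac\tau2L^2-O(Lx_0).
\end{equation}
We may assume that $x_0\le L/2$ and $W\log\lambda\le L^2$, since otherwise \eqref{eq:goal} is immediate. Then $W\le\Lambda L^2$, and Lemma~\ref{lem:few} gives $\E|\ca|+W\le(\Lambda L)^{O(1)}$. For large $C_0$, the last term in Lemma~\ref{lem:cost} is therefore at most $1$.

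The number of values above $L-x_0$ is binomial with mean $e^{x_0}\le n$. By Chebyshev's inequality, it is at least $r=\lfloor e^{x_0}/2\rfloor$ with probability at least $1-4e^{-x_0}$. We have $\rho^r\le\beta/r$, so Lemma~\ref{lem:top} gives $\P(\bar X\ge L-x_0)\ge\tau-1/L$ for large $C_0$. Lemmas~\ref{lem:over} and~\ref{lem:cost} now yield
\[
W\log\lambda+L+1\ge\E\int_0^{\bar X}f\ge\Big(\tau-\frac1L\Big)_+\frac{(L-2x_0)^2}{2},
\]
which proves \eqref{eq:goal}.
\end{proof}

\subsection{Upper Bound}
The subroutine $\textsc{Duel}(u,v,a,b)$ repeatedly compares a \emph{challenger} $u$ with a \emph{champion} $v$. It stops when the reported losses minus wins of $u$ reach $a$, in which case $v$ wins, or reach $-b$, in which case $u$ wins. By Lemma~\ref{lem:walk}, a larger challenger loses with probability at most $\rho^a$, and a larger champion loses with probability at most $\rho^b$. Set
\[
\delta'=\frac{\delta}{1+4/n},\quad H=\sum_{i=1}^n\frac1i,\quad K_i=\Big\lceil\log_\lambda\frac{iH^3}{\delta'}\Big\rceil,\quad r_i=\Big\lfloor\frac iH\Big\rfloor,\quad h=\lceil\log_\lambda n\rceil,\quad K^*=\Big\lceil\log_\lambda\frac{n^2}{\delta'}\Big\rceil .
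\]
Let $k_1,\dots,k_n$ be independent roundings of $\phi(\delta')$, and note that $\sum_i\rho^{K_i}\le\delta'/H^2$.

A direct union bound over the duels of a champion would require about $2\log_\lambda i$ extra losses before it is deposed at step $i$. Algorithm~\ref{alg:max} requires only half as many. The missing evidence comes for free if the successor then survives many further duels. If the successor does not, the deposed champion gets a second chance.

\begin{algorithm}[t]
\caption{\textsc{ChampionMax}}\label{alg:max}
\begin{algorithmic}[1]
\State Arrange the elements in a uniformly random order $y_1,\dots,y_n$. Set $c\gets y_1$.
\For{$i=2,\dots,n$} \Comment{Phase 1}
\State Run $\textsc{Duel}(y_i,c,k_i,K_i)$. If $y_i$ wins, record a \emph{change} at $i$ and set $c\gets y_i$.
\EndFor
\State Call a change at $i$ \emph{confirmed} if $i+r_i\le n$ and there is no change in $(i,i+r_i]$.
\For{each champion $u$ deposed at an unconfirmed change} \Comment{Phase 2}
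\State Set $c$ to the winner of $\textsc{Duel}(u,c,h,K^*)$.
\EndFor
\State \Return the index of $c$.
\end{algorithmic}
\end{algorithm}

For the analysis, give each position $i$ its own infinite noise sequence, used in duel $i$ of Phase 1. Consider the associated walk, which counts correct minus incorrect responses. Call $i$ \emph{good} if this walk never visits $-k_i$. Positions are good independently, with probability $1-\E\rho^{k_i}=1-\delta'$. A challenger in a good position always beats a smaller champion.

\subsubsection{Error Analysis}
\begin{lemma}\label{lem:maxerr}
\textsc{ChampionMax} errs with probability at most $\delta$.
\end{lemma}
\begin{proof}
The maximum can be lost in four ways. First, it may lose as a challenger in Phase 1, which has probability at most $\delta'$.

Second, it may be deposed at a confirmed change $i$. Then it lies among the first $i-1$ positions, the $i$th walk visits $-K_i$, and $y_i$ exceeds every $y_j$ with $j\in(i,i+r_i]$ good. These three events are independent. The last has probability $\E[1/(1+\mathrm{Binom}(r_i,1-\delta'))]\le2/(r_i+1)\le2H/i$. So this case has probability at most
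\[
\sum_i\frac in\cdot\frac{\delta'}{iH^3}\cdot\frac{2H}{i}\le\frac{2\delta'}{n}.
\]

Third, it may be deposed in Phase 1 and then lose as a challenger in Phase 2. This has probability at most $\rho^h\sum_i\rho^{K_i}\le\delta'/n$. Fourth, it may lose as the champion in Phase 2, with probability at most $n\rho^{K^*}\le\delta'/n$. The total is at most $\delta'(1+4/n)=\delta$.
\end{proof}

\subsubsection{Query Analysis}
\begin{lemma}\label{lem:maxq}
On every input, \textsc{ChampionMax} satisfies
\[
(1-2p)\E[M]\le(n-1)\phi(\delta)+\frac{L^2/2+O(L\log(2\lambda L))}{\log\lambda}.
\]
\end{lemma}
\begin{proof}
Call $i\ge2$ \emph{exceptional} if its walk visits $-K_i$, or visits $K_i$ and later $-k_i$. This has probability at most $2\rho^{K_i}$. If a change occurs at a position $i$ that is not exceptional, then $i$ is good and $y_i$ exceeds the champion.

Rank the positions by putting good ones above the others, and by value within each class. By exchangeability, this ranking is uniformly random. For $j\ge0$, let $\cR_j$ be the set of $i>j$ that rank highest among $j+1,\dots,i$. By Lemma~\ref{lem:rec}, $\E|\cR_j|\le H$. The champion's value can decrease only at an exceptional position. So a change at $i$ with no exceptional position in $(j,i]$ satisfies $i\in\cR_j$. Define
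\[
Y=\sum_{j\text{ exceptional}}\big(1+|\cR_j|+|\cR_0\cap[j-1]|\big).
\]
If no position is exceptional, all changes lie in $\cR_0$. Otherwise, there are at most $Y$ changes in total. The sets $\cR_j$ and $\cR_0\cap[j-1]$ are independent of whether $j$ is exceptional, so
\[
\E[Y]\le(1+2H)\cdot2\delta'/H^2\le6\delta'/H .
\]

By Wald's identity, it suffices to bound the expected number of correct minus incorrect responses. Duel $i$ of Phase 1 contributes at most $k_i$ if there is no change, and at most $K_i\le k_i+\log_\lambda(iH^3)+2$ otherwise. So Phase 1 contributes at most
\[
(n-1)\phi(\delta')+\sum_{i=1}^n\frac{\log_\lambda(iH^3)+2}{i}+\E[Y]\big(\log_\lambda(nH^3)+2\big)
\le(n-1)\phi(\delta')+\frac{L^2/2+O(L\log(2\lambda L))}{\log\lambda}.
\]
By \eqref{eq:phi}, $\phi(\delta')-\phi(\delta)\le(1+\beta)(\delta-\delta')/\delta'=4(1+\beta)/n$. Replacing $\delta'$ by $\delta$ thus costs at most $4+4/\log\lambda$.

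Since $i+r_i>n$ implies $i>n/2$, Lemma~\ref{lem:rec} bounds the expected number of duels in Phase 2 by
\[
\sum_{n/2<i\le n}\frac1i+\sum_{i=1}^n\sum_{j=i+1}^{i+r_i}\frac1{ij}+\E[Y]\le5 .
\]
Each of them contributes at most $h$ if the challenger is smaller, and at most $K^*$ if it is larger. A larger challenger requires an exceptional position, in which case there are at most $Y$ duels, or an earlier duel of Phase 2 lost by a larger champion. So the expected number of larger challengers is at most $\E[Y]+n\cdot n\rho^{K^*}\le7\delta'$. Phase 2 therefore contributes at most $5h+7\delta'K^*=O(1+L/\log\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxu}]
If $\delta\le\rho$, then $\tau=1$ and Lemmas~\ref{lem:maxerr} and~\ref{lem:maxq} give the result. If $\delta>\rho$, then $\tau=\phi(\delta)=(1-\delta)/(1-\rho)$. In this case, with probability $\tau$ run \textsc{ChampionMax} with error parameter $\rho$, and otherwise output an arbitrary index. The success probability is at least $\tau(1-\rho)=1-\delta$. Since $\phi(\rho)=1$, Lemma~\ref{lem:maxq} gives the stated cost.
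\end{proof}

\section{Extension to Varying $p$}\label{sec:varying}
None of the four theorems assumes that $p$ is fixed, so they determine the leading term in every regime.

\begin{corollary}\label{cor}
Uniformly over $p\in(0,1/2)$ and $\delta\in(0,1/3]$, as $n\to\infty$,
\[
Q_{\OR}=\Big(1+O\Big(\frac1n\Big)\Big)\frac{n(1-\delta)}{1-2p}\,\phi\Big(\frac{\delta}{1-\delta}\Big),\qquad
Q_{\MAX}=\Big(1+O\Big(\frac{\log^2n}{n}\Big)\Big)\frac{n\,\phi(\delta)}{1-2p}.
\]
If also $\delta\to0$, both equal $(1+o(1))\,n\phi(\delta)/(1-2p)$.
\end{corollary}
\begin{proof}
For \OR, use $B\le\log_\lambda(1/\delta)$ and $A\ge n\log_\lambda(1/w)$. For \MAX, use $\phi(\delta)\ge\max\{1/2,\log_\lambda2\}$. For the last claim, \eqref{eq:phi} gives $0\le\phi(\delta)-\phi(w)\le(1+\beta)w$ and $\phi(\delta)\ge(1+\beta)(1-\delta)$.
\end{proof}

In particular, suppose that $p\to0$ and $\log(1/\delta)/\log(1/p)\to c\in(0,\infty)$. This is the case left open by \citet{ormax}. Evaluating \eqref{eq:phi} shows that, for both functions,
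\[
\frac Qn\to
\begin{cases}
\lceil c\rceil&\text{if $c$ is not an integer},\\
c+(1-a)_+&\text{if $c$ is an integer and }\delta/p^c\to a\in[0,\infty].
\end{cases}
\]

Three finer questions remain open: the exact value of $Q_{\OR}$ for the small $n$ not covered by Theorem~\ref{thm:oru}, the third-order term of $Q_{\MAX}$, and the second-order term of $Q_{\MAX}$ when $p(1-2p)$ is polynomially small in $n$ or smaller.

\appendices
\section{Useful Lemmas}
\begin{lemma}[Gambler's ruin, \citealp{feller}]\label{lem:walk}
Start a walk at $0$ with independent steps equal to $+1$ with probability $1-p$ and $-1$ with probability $p$. For integers $a,b\ge0$, it visits $-b$ with probability $\rho^b$. If $a+b>0$, it visits $a$ before $-b$ with probability $(1-\rho^b)/(1-\rho^{a+b})$. Exchanging the two step probabilities multiplies the latter probability by $\rho^a$.
\end{lemma}

\begin{lemma}[Wald's identity, \citealp{wald}]\label{lem:wald}
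If $\E[M]<\infty$, the number of correct responses minus the number of incorrect responses has expectation $(1-2p)\E[M]$.
\end{lemma}

\begin{lemma}[Records, \citealp{renyi}]\label{lem:rec}
In a uniformly random permutation, the events that the $i$th entry exceeds all earlier entries are independent and have probabilities $1/i$.
\end{lemma}

\section{Helper Lemmas for Theorem~\ref{thm:oru}}
\begin{lemma}\label{lem:theta}
The function $\theta$ is nondecreasing, and $\theta(h)\ge(h+1)/2$.
\end{lemma}
\begin{proof}
Let $s_i=1-\rho^i$ and $\Sigma_h=s_1+\dots+s_h$. Then $\theta(h)=\Sigma_h/(s_hs_{h+1})$. Concavity gives $s_i\ge is_h/h$ for $i\le h$, which proves the lower bound. The inequality $\theta(h+1)\ge\theta(h)$ is equivalent to $s_hs_{h+1}\ge\Sigma_h\,\rho^h(1-\rho^2)$. We have $(1-\rho)\,i\rho^{(i-1)/2}\le s_i\le(1-\rho)\,i$, the first inequality by AM--GM. So the quantity $(1-\rho)^2h(h+1)\rho^h$ is at most the left side and at least the right side.
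\end{proof}

\begin{lemma}\label{lem:single}
Under condition (i) or (ii) of Theorem~\ref{thm:oru}, $\sum_\ell q_\ell^*c_\ell\le0$.
\end{lemma}
\begin{proof}
Let $\zeta(h)=h/(\lambda^h-1)$, which decreases from $\zeta(1)=\beta$. Then $\theta(h)=h-\beta+\xi(h)$, where $\xi(h)=(\zeta(h)-\rho\zeta(h+1))/(1-\rho)\ge0$. The proof of Lemma~\ref{lem:orerr} shows that $\E\sum_{\ell<N_0}q_\ell^*=1-w$. Hence $\sum_\ell q^*_\ell c_\ell=T_1+T_2-T_3$, where
\[
T_1=(1-w)\big(\E[\tilde K]-1-2\beta\big),\qquad T_2=2\,\E\sum_{\ell<N_0}q^*_\ell\,\xi(\tilde K+\ell),\qquad T_3=\E\sum_{\ell<N_0}q^*_\ell(N_0-1-2\ell).
\]
We will use the identity $g(B)-1=(1-g(-A))/w$. Jensen's inequality, applied to a sum of $n$ independent roundings of $\kappa$, gives $g(-A)\le w^n$.

\emph{The term $T_1$.} Let $\bar w=\min\{w,\rho\}$, and define $B'>1$ by $g(B')=1+1/\bar w$. Then $B'\ge B$. Define $K'$ from $B'$ in the way that $\tilde K$ is defined from $B$, so that $\E[\tilde K]\le\E[K']$. With $b=\lfloor B'\rfloor$, we have $K'\in\{b,b+1\}$ and
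\[
\bar w=\E\frac1{\lambda^{K'}-1}=\E\rho^{K'}+\E\frac{\rho^{K'}}{\lambda^{K'}-1}\le\E\rho^{K'}+\rho^b\bar w .
\]
Taking $j=b$ in \eqref{eq:phi} gives $\phi(\bar w)\ge\E[K']-(1+\beta)\bar w\ge\E[K']-\beta$. Since $\phi(\bar w)=\max\{\kappa,1\}$,
\[
T_1\le(1-w)\big((\kappa-1)_+-\beta\big).
\]

\emph{The term $T_2$.} For $K\ge1$, the bound $\zeta(h)\le h\rho^h/(1-\rho^K)$ for $h\ge K$ gives
\[
(1-\rho)\sum_{h\ge K}\xi(h)=\zeta(K)+(1-\rho)\sum_{h>K}\zeta(h)\le\zeta(K)+\frac{\rho K+\beta}{\lambda^K-1}\le2\beta+\frac{\beta}{\lambda^K-1}.
\]
Also $q^*_\ell\le(1-\rho)/n$ and $\E[1/(\lambda^{\tilde K}-1)]\le1/(g(B)-1)$. Therefore
\[
T_2\le\frac{2\beta}{n}\Big(2+\frac{w}{1-w^n}\Big).
\]

\emph{The term $T_3$.} When $N$ increases by one, $\sum_{\ell<N}q^*_\ell(N-1-2\ell)$ increases by $\sum_{\ell<N}(q^*_\ell-q^*_N)=\sigma_{\lfloor N/n\rfloor}$, where $\sigma_j=1-\rho^j(1+j(1-\rho))\ge0$. Hence
\[
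T_3=n\int_0^\kappa\sigma_{\lfloor t\rfloor}\,dt .
\]

\emph{Condition (i).} Here $n(1-w)\ge13$, so $w^n\le e^{-13}$ and $T_2\le6.5\beta/n\le(1-w)\beta/2$. Let $j\ge\max\{1,\beta/2\}$ and $v=(j+1)/\beta\ge1/2$. The binomial theorem gives $\lambda^{j+1}=(1+1/\beta)^{j+1}\ge1+v+v/4$, so
\[
\sigma_j=1-\frac{1+v}{\lambda^{j+1}}\ge\frac{v}{4+5v}\ge\frac1{13}.
\]
Since $n\ge13$, it follows that $T_3\ge(\kappa-1-\beta/2)_+\ge(1-w)\big((\kappa-1)_+-\beta/2\big)\ge T_1+T_2$.

\emph{Condition (ii).} Here $\rho/w\ge200$, so $\kappa-1\ge\log_\lambda200\ge5.29\beta$. Thus $T_1\le\kappa-1-\beta$ and $T_2\le2.01\beta$. Since $\sum_{j\ge0}(1-\sigma_j)=1+2\beta$, we have $T_3\ge2(\kappa-1-2\beta)$. Therefore $T_1+T_2-T_3\le5.01\beta-(\kappa-1)<0$.
\end{proof}

\section{A Case Where the \OR{} Bound Is Not Attained}\label{app:counter}
\begin{proposition}
Let $n=2$ and $\delta=p$. If $p$ is close enough to $1/2$, every algorithm with error at most $\delta$ has an input on which its expected cost exceeds the right side of \eqref{eq:or}.
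\end{proposition}
\begin{proof}
Here $A=2$ and $B=1+\rho^2$. Suppose that an algorithm attains the bound, and normalize it as in the proof of Theorem~\ref{thm:orl}. The last inequality in \eqref{eq:j3} is strict unless $a=A$. So $a=A$ and $b=B$, and equality holds throughout \eqref{eq:j1} and \eqref{eq:j2}. It follows that the final scores are $(1,1)$ on output $0$, that $S\in\{-1,-2\}$ on output $1$, and that $\P_{\bz}(S=-2)=p\rho^2$.

Since $\E_{\bz}[\rho^S]=1$, the likelihood ratio martingale is closed by its final value. Hence the running total score stays in $[-2,2]$, and the algorithm stops at $\pm2$. It never stops at total $0$ or $1$. No single score can reach $2$, because the total would then be nonnegative, and a run of responses $0$ would end at total $2$ with scores other than $(1,1)$. So a bit with score $1$ is never queried.

Up to exchanging the bits, queries are therefore made only at the scores $(1,0)$, $(0,0)$, $(1,-1)$, $(0,-1)$ and $(1,-2)$. Let $o(\cdot)$ denote the expected number of queries made at each of these on input $\bz$. Put $q=1-p$ and $y=o(1,-2)$. Counting transitions gives
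\[
o(1,0)=1,\qquad o(0,-1)=\rho^2-y,\qquad o(1,-1)\ge p+qy,\qquad o(0,-1)\le p\,o(0,0)\le p\big(1+q\,o(0,-1)\big).
\]
Thus $y\ge\rho^2-p/(1-pq)$, and this bound tends to $1/3$ as $p\to1/2$. By a change of measure, the average expected cost on the inputs $(1,0)$ and $(0,1)$ exceeds $\E_{\bz}[M]$ by
\[
\sum_{(s_1,s_2)}o(s_1,s_2)\Big(\frac{\rho^{s_1}+\rho^{s_2}}{2}-1\Big)\ge\frac{(1-\rho)^2}{2}\Big(y\,(q\lambda+\lambda+\lambda^2)-p\Big).
\]
This is positive once $y>1/4$, which contradicts the assumption that the bound is attained.
\end{proof}

\end{document}
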